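\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pr}[theo]{Property}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\mathcal L}
\newcommand{\Ea}{\mathcal E_N}
\newcommand{\Pa}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trn}{\operatorname{tr}_N}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\epsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}

\title{First order asymptotics of the Ising matrix model;\\ a direct variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a new proof of Guionnet's theorem on the
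two-matrix Ising model, for real symmetric and for Hermitian matrices. The
spectral measures converge almost surely to the endpoints of the unique minimizer
of a convex energy, and this minimizer solves an Euler equation with negative
pressure. The proof uses no large deviation principle, no spherical integral and
no stochastic calculus. At fixed $N$, the free energy is given by the minimum of
an action over flows of densities on matrix space. We bound this minimum from
above by trying functions of a single Gaussian matrix, and from below by an
integration by parts.

\medskip
\noindent{\it Mathematics Subject Classification:} 60B20, 49Q22, 35Q31.

\section{Introduction}

Integrals over several large matrices count coloured maps. The basic example is
the Ising model on random graphs,
\begin{equation}\label{ising}
\mu^N_{Ising}(dA,dB)\ \propto\ e^{-N\tr(P(A)+Q(B)-AB)}\,dA\,dB ,
\end{equation}
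where $A,B$ run over the space $\Ea$ of $N\times N$ real symmetric ($\beta=1$) or
Hermitian ($\beta=2$) matrices. We are concerned with the limit of the spectral
measures $\hmu_A,\hmu_B$.

Mehta \cite{Me} computed the free energy for quartic potentials. Matytsin
\cite{Ma} predicted that the integral over the eigenvectors, the spherical
integral, is governed by a one-dimensional fluid. Guionnet and Zeitouni \cite{GZ}
obtained its asymptotics from a large deviation principle for Dyson's Brownian
motion. Guionnet \cite{G} then proved the theorem below. Her proof adds to
\cite{GZ} a Laplace method, a chain rule for the logarithmic energy along rough
paths, a second large deviation argument which identifies the minimizer as a free
Brownian bridge, and non-commutative Schwinger--Dyson equations. Guionnet and
Huang \cite{GH} later shortened the proof of the large deviation principle, and
Bertucci, Lions and Souganidis \cite{BLS} have announced another one. The proof
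given here needs neither that principle nor the four additional steps.

Put $T=\beta/2$, $V(x)=P(x)-x^2/2$ and $W(x)=Q(x)-x^2/2$. For $\nu\in\Pa(\R)$, let
\[
\Sigma(\nu)=\iint\log|x-y|\,d\nu(x)d\nu(y),\qquad
J_V(\nu)=\nu(V)-\frac\beta4\Sigma(\nu),\qquad
\Phi(\nu)=\frac{\pi^2}3\int\Big(\frac{d\nu}{dx}\Big)^3dx,
\]
with $J_V(\nu)=\infty$ if $\nu(V)=\infty$, and $\Phi(\nu)=\infty$ if $\nu$ has no
density. Let $H\nu(x)=PV\int(x-y)^{-1}d\nu(y)$. A {\it path} is a couple
$(\mu,u)$, with $\mu\in C([0,T],\Pa(\R))$ and $u\in L^2(d\mu_t\,dt)$, whose
momentum $m=u\mu$ satisfies the linear constraint $\partial_t\mu+\partial_xm=0$
in the sense of distributions on $\R\times(0,T)$. Its {\it energy} is
\[
\La(\mu,u)=J_V(\mu_0)+J_W(\mu_T)
+\frac\beta4\int_0^T\Big(\int u_t^2\,d\mu_t+\Phi(\mu_t)\Big)dt .
\]

\begin{theo}[{\cite[Theorem 1.1]{G}}]\label{main}
Let $\beta\in\{1,2\}$ and let $P,Q$ be polynomials bounded below by $ax^4+b$ for
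some $a>0$.

1) Under \eqref{ising}, $(\hmu_A,\hmu_B)$ converges almost surely to a
deterministic couple $(\mu_A,\mu_B)$.

2) The measures $\mu_A,\mu_B$ have compact support, finite entropy $\Sigma$, and
densities in $L^3$.

3) On paths of finite energy, $\La$ is strictly convex in $(\mu,m)$. It has a
unique minimizer $(\mu,u)$, and $\mu_0=\mu_A$, $\mu_T=\mu_B$. For all
$t\in(0,T)$, $\mu_t$ has a density $\rho_t$. The set
$\Omega=\{(x,t)\in\R\times(0,T):\rho_t(x)>0\}$ is open and bounded, and $\rho,u$
are real analytic on it. The Euler equation
\begin{equation}\label{euler}
\partial_t\rho+\partial_x(\rho u)=0,\qquad
\partial_t(\rho u)+\partial_x\Big(\rho u^2-\frac{\pi^2}3\rho^3\Big)=0
\end{equation}
holds in the sense of distributions on $\R\times(0,T)$ and at every point of
$\Omega$.

4) The velocity has boundary values $u_0\in L^2(\mu_A)$ and $u_T\in L^2(\mu_B)$,
in the sense that $t\mapsto\int hu_t\,d\mu_t$ is continuous on $[0,T]$ for all
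$h\in C^1_b(\R)$. They satisfy
\[
P'-x-\frac\beta2u_0-\frac\beta2H\mu_A=0\quad\mu_A\text{-a.e.},\qquad
Q'-x+\frac\beta2u_T-\frac\beta2H\mu_B=0\quad\mu_B\text{-a.e.}
\]
In particular, for all $h\in C^1_b(\R)$,
\begin{align*}
\frac\beta4\iint\frac{h(x)-h(y)}{x-y}\,d\mu_A(x)d\mu_A(y)
&=\int\Big(P'-x-\frac\beta2u_0\Big)h\,d\mu_A,\\
\frac\beta4\iint\frac{h(x)-h(y)}{x-y}\,d\mu_B(x)d\mu_B(y)
&=\int\Big(Q'-x+\frac\beta2u_T\Big)h\,d\mu_B .
\end{align*}
\end{theo}

Two constants differ from the November 2002 version of \cite{G}. The momentum
equation is displayed there with $\frac12\rho u^2$. This is a misprint: the weak
formulations in Section 2 of \cite{G} agree with \eqref{euler}, as does the
statement in \cite{MM}. Also, time runs there over $[0,1]$ for both values of
$\beta$. Our proof works for every $T>0$ and shows that $\La$ governs the weight
\begin{equation}\label{weight}
\exp\Big(-N\tr V(A)-N\tr W(B)-\frac{\beta N}{4T}\tr(A-B)^2\Big).
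\end{equation}
So the case $T=1$ is covered too, but the model \eqref{ising} corresponds to
$T=\beta/2$. The results of \cite{G} on spherical integrals and on other models
are not reproved here.

The idea is that $\La$ has an exact counterpart $\La_N$ at fixed $N$. In it,
$\Sigma$ and $\Phi$ are replaced by the classical entropy and Fisher information
on $\Ea$, and the minimizer is the Brownian bridge from $A$ to $B$. To show
$\limsup\min\La_N\le\inf\La$, we evaluate $\La_N$ on the flow $S_t(G)$, where $G$
is one Gaussian matrix and the $S_t$ are increasing functions. Wigner's theorem
gives the limit. This computation takes the place of the large deviation lower
bound, which is the hard half of \cite{GZ,GH}. The converse inequality is lower
semicontinuity. Since $\La_N$ is symmetric in time, $\Sigma$ never has to be
differentiated along a path. Compact support and the equations in 3) and 4) then
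come from two variations of the minimizer.

Several ingredients are borrowed. The formula for $\min\La_N$ is the
time-symmetric Benamou--Brenier formula for the Schr\"odinger problem
\cite{CGP,GLR}, with free endpoints. Changes of variables by functional calculus
are a standard tool for free entropy \cite{V}, and classical and free Fisher
information are compared by integration by parts in, for instance, \cite{JP}. A
discrete form of the regularized quantile energy of Section \ref{app2} appears in
\cite{MM}. The convexity in $(\mu,m)$, the variation by diffeomorphisms (after
D.~Serre), and the use of the free Brownian bridge for regularity are from
\cite{G}. Section \ref{app1} follows Biane's analysis \cite{B}. We prove all that
we use from these papers.

Section \ref{energy} studies $\La$. Section \ref{matrix} treats the matrix
integral and proves Theorem \ref{main}. Two verifications are left to the
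appendix.

\medskip
We write $\theta=\beta/2$ and $\trn=N^{-1}\tr$, and we give $\Ea$ the scalar
product $\langle X,Y\rangle=\theta N\tr XY$. Gradients, Laplacians and the measure
$dX$ refer to it. We denote by $G$ a standard Gaussian vector of $\Ea$, by $\gamma$
its density, and by $\sigma$ the semicircle law on $[-2,2]$ as well as its density.
Adding constants to $V$ and $W$, we assume that $V\ge1+x^2$ and
\begin{equation}\label{K}
K_V(x,y):=\frac{V(x)+V(y)}2-\frac\beta4\log|x-y|\ \ge\ \frac{V(x)+V(y)}4,
\end{equation}
and the same for $W$. Then $J_V(\nu)=\iint K_V\,d\nu\,d\nu$, and every term of
$\La$ is nonnegative. Besides textbook analysis and linear algebra, we use the
following classical facts.

\begin{itemize}
\item[(F1)] (Weyl, \cite[Section 4.1]{AGZ}.) If $X$ has a conjugation invariant
density $p$, its unordered eigenvalues have density
$\kappa_N\,p(\diag x)\prod_{i<j}|x_i-x_j|^\beta$, for a constant $\kappa_N$.

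\item[(F2)] Let $\xi:\Ea\to\Ea$ be smooth and commute with conjugations, with
$\xi(\diag x)=\diag(\xi_i(x))$. At $\diag x$ with distinct $x_i$, its differential
acts on diagonal matrices by $(\partial_j\xi_i)$, and multiplies the entry $(i,j)$
by $(\xi_i-\xi_j)/(x_i-x_j)$. In particular
$\dv\xi=\sum_i\partial_i\xi_i+\theta\sum_{i\ne j}(\xi_i-\xi_j)/(x_i-x_j)$.

\item[(F3)] (Wigner and Selberg, \cite[Sections 2.1 and 2.5]{AGZ}.) The measure
$\hmu_G$ tends to $\sigma$ in probability, and so do the expectations of its
moments. Moreover
$N^{-2}\log\int\prod_{i<j}|x_i-x_j|^\beta e^{-\theta N\sum x_i^2/2}dx\to-3\theta/4$.
As $\Sigma(\sigma)=-1/4$, this gives
$N^{-2}\int\gamma\log(\kappa_N\gamma)\to-\theta\Sigma(\sigma)$.

\item[(F4)] (Pastur, \cite{P}.) Let $Y_N\in\Ea$ be deterministic and bounded in
operator norm, with $\hmu_{Y_N}\to\nu$, and let $c>0$. Then $\hmu_{Y_N+\sqrt cG}$
converges in probability to a law whose Stieltjes transform satisfies
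$\Gamma(z)=\int(z-c\Gamma(z)-y)^{-1}d\nu(y)$ for $\Im z>0$.

\item[(F5)] (\cite[Lemma 2.6.2]{AGZ}.) $J_V$ is convex and lower semicontinuous on
$\Pa(\R)$.

\item[(F6)] (Riesz and Tricomi, \cite[Chapter 4]{Tr}.) If $\nu$ has a compactly
supported density in $L^3$, then $H\nu\in L^3$, $\int(H\nu)^2d\nu=\Phi(\nu)$, and
$\iint\frac{h(x)-h(y)}{x-y}d\nu\,d\nu=2\int hH\nu\,d\nu$ for $h\in C^1_b$. Also
$H\sigma(x)=x/2$ on $(-2,2)$.
\end{itemize}

\section{Study of the energy}\label{energy}

Call a path {\it smooth} if $\mu_t=(S_t)_\#\sigma$ and
$u_t\circ S_t=\partial_tS_t$, where $S_t(x)=\e x+R_t(x)$, $\e>0$, and $R$ is a
$C^\infty$ function on $\R\times[0,T]$, nondecreasing in $x$ and constant on each
of the sets $\{x\ge3\}$ and $\{x\le-3\}$. Smooth paths have finite energy.

\begin{theo}\label{var}
1) $\La$ is strictly convex in $(\mu,m)$ on paths of finite energy.

2) The infimum of $\La$ is also its infimum over smooth paths.

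3) If $(\mu,u)$ is a minimizer, then $\mu_0$ and $\mu_T$ have compact support.

4) If $(\mu,u)$ is a minimizer, then for all $\zeta\in C^1_b(\R\times[0,T])$,
\begin{equation}\label{EL}
\theta\int_0^T\!\!\int\Big(\rho u\,\partial_t\zeta
+\Big(\rho u^2-\frac{\pi^2}3\rho^3\Big)\partial_x\zeta\Big)dx\,dt
+D_V(\mu_0,\zeta_0)+D_W(\mu_T,\zeta_T)=0,
\end{equation}
where
$D_V(\nu,h)=\int V'h\,d\nu-\frac\beta4\iint\frac{h(x)-h(y)}{x-y}\,d\nu(x)d\nu(y)$.
\end{theo}

Point 2) is a truncation and mollification, carried out in Section \ref{app2}.
The existence of a minimizer will come out of Section \ref{matrix}.

\subsection{Uniqueness of the minimizer}

Along a path of finite energy, $\mu_t$ has a density $\rho_t$ for almost every
$t$, and $m=\rho u$ is integrable. Let $F_t(x)=\mu_t((-\infty,x])$. The constraint
says that the distribution $\partial_tF+m$ does not depend on $x$. Translating
test functions to $x=-\infty$ shows that it vanishes. Hence
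\begin{equation}\label{F}
F\in W^{1,1}_{loc},\qquad\partial_xF=\rho,\qquad\partial_tF=-m .
\end{equation}
So $\rho$ determines $m$, and by continuity it determines every $\mu_t$. Now $J_V$,
$J_W$ and $m^2/\rho$ are convex, and $\rho^3$ is strictly convex. This proves 1).
In particular there is at most one minimizer.

\subsection{Compact support}

Let $(\mu,u)$ be a minimizer and $0<\delta<1$. Remove the rightmost mass $\delta$
at all times: let $\mu^\delta_t$ have distribution function
$\min(F_t/(1-\delta),1)$, and write $\mu_t=(1-\delta)\mu^\delta_t+\delta\eta_t$.
By \eqref{F} and the chain rule, $(\mu^\delta,u)$ is a path, and its density is at
most $\rho/(1-\delta)$. By \eqref{K},
$J_V(\mu_0)\ge(1-\delta)^2J_V(\mu_0^\delta)+\frac\delta4\eta_0(V)$, and similarly
at time $T$. Therefore
\[
\La(\mu,u)\ge(1-\delta)^3\La(\mu^\delta,u)+\frac\delta4\big(\eta_0(V)+\eta_T(W)\big).
\]
As $\La(\mu^\delta,u)\ge\La(\mu,u)$, we get $\eta_0(V)+\eta_T(W)\le12\La(\mu,u)$.
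If one of the two supports were unbounded above, the left side would tend to
infinity as $\delta\to0$. The left tails are treated in the same way, which proves
3).

\subsection{The variational equation}

For small $|\lambda|$, push $\mu_t$ forward by the diffeomorphism
$x\mapsto x+\lambda\zeta_t(x)$, and give the image of $x$ the velocity
$u+\lambda(\partial_t\zeta+u\partial_x\zeta)$. This is again a path. Its terms
$\Phi(\mu_t)$ and $\Sigma(\mu_0)$ become
\[
\frac{\pi^2}3\int\frac{\rho_t^3\,dx}{(1+\lambda\partial_x\zeta_t)^2}
\qquad\text{and}\qquad
\Sigma(\mu_0)+\iint\log\Big(1+\lambda\frac{\zeta_0(x)-\zeta_0(y)}{x-y}\Big)
d\mu_0(x)d\mu_0(y).
\]
All terms of the energy can be differentiated in $\lambda$ under the integral
sign. The derivative at $\lambda=0$ is the left side of \eqref{EL}, which proves
4).

\section{Application to the matrix integral}\label{matrix}

To obtain almost sure convergence, we allow a small tilt of \eqref{weight}. Fix
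$\varphi_1,\varphi_2\in C_c^\infty(\R)$ and put
$\sV(X)=N\tr V(X)-\tr\varphi_1(X)$ and $\sW(X)=N\tr W(X)-\tr\varphi_2(X)$. Let
$\gamma_t$ be the density of $\sqrt t\,G$, and let $(A,B)$ have density
\begin{equation}\label{tilt}
Z_N^{-1}e^{-\sV(A)}\gamma_T(B-A)e^{-\sW(B)} .
\end{equation}
When $\varphi_1=\varphi_2=0$, this is \eqref{weight}. With $G$ independent of
$(A,B)$, set
\[
X_t=A+\frac tT(B-A)+\sqrt{c_t}\,G,\qquad c_t=\frac{t(T-t)}T .
\]

\begin{theo}\label{conv}
The energy $\La$ has a minimizer $(\mu,u)$. For any $\varphi_1,\varphi_2$, the
process $(\hmu_{X_t})_{t\in[0,T]}$ converges to $\mu$ in probability in
$C([0,T],\Pa(\R))$. Moreover $\Phi(\mu_0)$ and $\Phi(\mu_T)$ are finite.
\end{theo}

The following consequence is proved in Section \ref{app1}.

\begin{pr}\label{reg}
The density $\rho$ and the momentum $m$ of the minimizer have continuous versions
on $\R\times(0,T)$. The set $\Omega=\{\rho>0\}$ is bounded, $m$ vanishes outside
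it, and $\rho,m$ are real analytic on it.
\end{pr}

\subsection{The free energy at fixed $N$}

A function or vector field on $\Ea$ or $[0,T]\times\Ea$ is {\it tame} if it is
smooth and each of its derivatives, including the one of order zero, grows at most
polynomially, uniformly in $t$. A {\it flow} is a family $(p_t,v_t)_{t\in[0,T]}$
of positive smooth probability densities and vector fields on $\Ea$, with the
following two properties.
\begin{itemize}
\item Uniformly in $t$, all moments of $p_t$ are bounded, and $\log p_t$,
$s_t:=\nabla\log p_t$ and $v_t$ grow at most polynomially.
\item For every tame function $\zeta$,
\begin{equation}\label{cont}
\int\zeta_Tp_T-\int\zeta_0p_0
=\int_0^T\!\!\int\big(\partial_t\zeta_t+\langle v_t,\nabla\zeta_t\rangle\big)p_t\,dt .
\end{equation}
\end{itemize}
These bounds justify the integrations by parts below. For a density $p$ with
$s=\nabla\log p$, define
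\[
J^N_V(p)=\int\Big(\trn V(X)+\frac{\log(\kappa_Np)}{2N^2}\Big)p,\qquad
\Phi^N(p)=\frac14\int\trn(s^2)\,p ,
\]
and for a flow define
\[
\La_N(p,v)=J^N_V(p_0)+J^N_W(p_T)
+\frac\beta4\int_0^T\Big(\int\trn(v_t^2)\,p_t+\Phi^N(p_t)\Big)dt .
\]

\begin{lem}\label{exact}
The densities $p^*_t$ of $X_t$ form a flow for a suitable $v^*$. For every flow
$(p,v)$,
\[
\La_N(p^*,v^*)\le\La_N(p,v)+2(\|\varphi_1\|_\infty+\|\varphi_2\|_\infty)/N .
\]
\end{lem}

\begin{proof}
Let $\phi^-_t=\log(\gamma_t*e^{-\sV})$ and $\phi^+_t=\log(\gamma_{T-t}*e^{-\sW})$.
We first check that they are tame. By Jensen's inequality,
$-\E\sV(X+\sqrt tG)\le\phi^-_t(X)\le-\inf\sV$. Each derivative of $e^{-\sV}$ is
bounded by a function $(C+\sV)^ne^{-\sV}$. Since increasing and decreasing
functions of $\sV$ are negatively correlated,
\[
\gamma_t*\big((C+\sV)^ne^{-\sV}\big)\le\big(\gamma_t*(C+\sV)^n\big)\,e^{\phi^-_t}.
\]
This bounds the space derivatives of $\phi^-$, and the same argument applies to
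$\phi^+$. The time derivatives are given by the heat equation,
$\mp\partial_t\phi^\pm=\frac12\Delta\phi^\pm+\frac12|\nabla\phi^\pm|^2$.

Given $(A,B)$, the matrix $X_t$ has density
$\gamma_t(X-A)\gamma_{T-t}(B-X)/\gamma_T(B-A)$. Hence
$Z_Np^*_t=e^{\phi^+_t+\phi^-_t}$. The heat equation gives
$\partial_tp^*+\dv(p^*v^*)=0$ with $v^*=\frac12\nabla(\phi^+-\phi^-)$, so
$(p^*,v^*)$ is a flow.

For any flow, put $b^\pm=s/2\pm v$. By \eqref{cont} and an integration by parts,
\[
\pm\Big[\int\phi^\pm_tp_t\Big]_0^T
=\int_0^T\!\!\int\Big(\langle\nabla\phi^\pm,b^\pm\rangle
-\frac12|\nabla\phi^\pm|^2\Big)p_t\,dt
\le\frac12\int_0^T\!\!\int|b^\pm|^2p_t\,dt .
\]
There is equality for $(p^*,v^*)$, where $b^\pm=\nabla\phi^\pm$. Add the two
inequalities. The function $\phi^+-\phi^-$ equals $2\sV+\log(Z_Np_0^*)$ at time
$0$ and $-2\sW-\log(Z_Np^*_T)$ at time $T$. Using also
$\int p\log p^*\le\int p\log p$, we obtain
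\[
-\log Z_N\le\int\Big(\sV+\frac12\log p_0\Big)p_0+\int\Big(\sW+\frac12\log p_T\Big)p_T
+\frac12\int_0^T\!\!\int\Big(|v_t|^2+\frac14|s_t|^2\Big)p_t\,dt,
\]
again with equality for $(p^*,v^*)$. The right side differs from
$N^2\La_N(p,v)-\log\kappa_N$ by at most
$N(\|\varphi_1\|_\infty+\|\varphi_2\|_\infty)$.
\end{proof}

\subsection{The upper bound}

\begin{pr}\label{upper}
$\limsup_N\La_N(p^*,v^*)\le\inf\La$.
\end{pr}

\begin{proof}
Take a smooth path $(\mu,u)$, given by maps $S_t$. Let $p_t$ be the density of
$S_t(G)$, defined by functional calculus, and let $v_t(X)=u_t(X)$. By Lemma
\ref{exact} and Theorem \ref{var}.2), it suffices to show that $(p,v)$ is a flow
and that $\La_N(p,v)\to\La(\mu,u)$. All the estimates below are uniform in $t$,
which we omit.

The function $\ell(x,y)=\log\frac{S(x)-S(y)}{x-y}$ is smooth and bounded, with
bounded derivatives. The map $X\mapsto S(X)$ is a diffeomorphism of $\Ea$, whose
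Jacobian is given by (F2). If $X$ has eigenvalues $x_i$, then
\begin{equation}\label{jac}
\log p(S(X))=\log\gamma(X)-\theta\sum_{i,j}\ell(x_i,x_j)-(1-\theta)\sum_i\ell(x_i,x_i).
\end{equation}
The gradient $s(S(X))$ is diagonal in an eigenbasis of $X$. Its eigenvalues are
the derivatives of \eqref{jac} with respect to $S(x_i)$, divided by $\theta N$,
that is
\begin{equation}\label{score}
-\frac2{S'(x_i)}\Big(\frac{x_i}2+\int\partial_1\ell(x_i,y)\,d\hmu_X(y)+O(1/N)\Big).
\end{equation}
So the growth conditions of a flow hold, and \eqref{cont} is the chain rule.

We now apply (F3) to each term. First,
$\int\trn(v^2)p=\E\hmu_G((\partial_tS)^2)\to\int u^2d\mu$. Next, since
$\iint\ell\,d\sigma\,d\sigma=\Sigma(\mu)-\Sigma(\sigma)$, formula \eqref{jac} gives
$N^{-2}\int p\log(\kappa_Np)\to-\theta\Sigma(\mu)$. Thus $J_V^N(p)\to J_V(\mu)$,
and the same holds for $W$. Finally, $\partial_1\ell(x,y)=\frac{S'(x)}{S(x)-S(y)}-\frac1{x-y}$
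and $H\sigma(x)=x/2$, so that
\[
\frac1{S'(x)}\Big(\frac x2+\int\partial_1\ell(x,y)\,d\sigma(y)\Big)=H\mu(S(x)),
\qquad|x|<2 .
\]
By \eqref{score} and (F6), $\Phi^N(p)\to\int(H\mu)^2d\mu=\Phi(\mu)$. Dominated
convergence in $t$ concludes.
\end{proof}

\subsection{The lower bound}

\begin{lem}\label{lsc}
For each $N\ge2$, let $X\in\Ea$ have a conjugation invariant density $p$ with
finite moments and with $\log p$ tame. Then
$J_V^N(p)\ge\frac14\E\hmu_X(V)-C/N$, where $C$ depends only on $V$. If $\hmu_X$
converges in law, along a subsequence, to a random measure $M$, then along this
subsequence
\[
\liminf J^N_V(p)\ge\E J_V(M),\qquad\liminf\Phi^N(p)\ge\E\Phi(M).
\]
\end{lem}

\begin{proof}
{\it Entropy.} Let $\varpi$ be the density of the eigenvalues $x_i$. By (F1),
\[
N^2J_V^N(p)=\E\sum_{i\ne j}K_V(x_i,x_j)+\E\Big[\sum_iV(x_i)+\frac12\log\varpi\Big].
\]
By Jensen's inequality, the last expectation is at least
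$-\frac N2\log\int e^{-2V}dx$. The first claim now follows from \eqref{K}. For
every $n>0$ we also have
$N^{-2}\sum_{i\ne j}K_V(x_i,x_j)\ge\iint\min(K_V,n)\,d\hmu_Xd\hmu_X-n/N$. As
$\min(K_V,n)$ is bounded and continuous, we may let $N\to\infty$ and then
$n\to\infty$.

\smallskip
{\it Fisher information.} Fix $\e>0$ and let
\[
f_X(x)=\Re\int\frac{d\hmu_X(z)}{x-z+i\e},\qquad\xi(X)=f_X(X).
\]
The vector field $\xi$ is smooth and bounded. Expanding $|s/2+\xi|^2\ge0$ and
integrating by parts gives $\frac14\E|s|^2\ge\E[\dv\xi-|\xi|^2]$. Divide by
$\theta N^2$ and use (F2), where each $\partial_i\xi_i$ is $O(\e^{-2})$:
\[
\Phi^N(p)\ge\E\Big[\iint\frac{f_X(x)-f_X(y)}{x-y}\,d\hmu_X(x)d\hmu_X(y)
-\int f_X^2\,d\hmu_X\Big]-\frac C{\e^2N}.
\]
Put $a_1=x-z$, $a_2=z-y$ and $a_3=y-x$. The two integrals in the bracket are the
integrals against $\hmu_X^{\otimes3}$ of
\[
\frac{a_1a_2+\e^2}{(a_1^2+\e^2)(a_2^2+\e^2)}\qquad\text{and}\qquad
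\frac{-a_1a_2}{(a_1^2+\e^2)(a_2^2+\e^2)} .
\]
Average their difference over cyclic permutations of $(x,y,z)$. Since
$a_1+a_2+a_3=0$,
\[
\sum_{\rm cyclic}(2a_1a_2+\e^2)(a_3^2+\e^2)
=2a_1a_2a_3\sum_ja_j+\e^2\Big(\sum_ja_j\Big)^2+3\e^4=3\e^4 .
\]
So the bracket is exactly $\Phi_\e(\hmu_X)$, where
\[
\Phi_\e(\nu)=\iiint\frac{\e^4\,d\nu(x)d\nu(y)d\nu(z)}
{((x-y)^2+\e^2)((y-z)^2+\e^2)((z-x)^2+\e^2)} .
\]
This functional is bounded and continuous, hence
$\liminf\Phi^N(p)\ge\E\Phi_\e(M)$.

By Fatou's lemma, it remains to see that
$\liminf_{\e\to0}\Phi_\e(\nu)\ge\Phi(\nu)$ for every $\nu$. If $\nu$ has a bounded
density $\rho$, continuity of translations in $L^3$ gives
\[
\Phi_\e(\nu)=\iint\frac{\int\rho(z)\rho(z+\e a)\rho(z-\e b)\,dz}
{(1+a^2)(1+b^2)(1+(a+b)^2)}\,da\,db\ \longrightarrow\ \frac{\pi^2}3\int\rho^3 .
\]
The constant is $\pi^3$ times the value at $0$ of the threefold convolution of the
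Cauchy density. As the kernel is positive, unbounded densities follow by
truncation. Finally, $\Phi_\e(\nu)\ge\frac1{20}\int\e^{-2}\nu([z-\e,z+\e])^2d\nu(z)$.
This tends to infinity if $\nu$ has a singular part, because
$\nu([z-\e,z+\e])/\e\to\infty$ almost everywhere for that part
\cite[Theorem 7.15]{R}.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}

By Property \ref{upper} and the first claim of Lemma \ref{lsc}, $\E\hmu_A(V)$ and
$\E\hmu_B(W)$ are bounded in $N$. So is the expectation of
$\trn(A^2+B^2+G^2)$. By the Hoffman--Wielandt inequality, the Wasserstein distance
$W_2(\hmu_{X_t},\hmu_{X_{t'}})$ is at most
$C|t-t'|^{1/2}(\trn(A^2+B^2+G^2))^{1/2}$. Hence the processes $(\hmu_{X_t})_t$ are
tight in $C([0,T],\Pa(\R))$. Consider any subsequence along which they converge in
law to some $M$, and put $\mu_t=\E M_t$.

Let $I=\liminf\int_0^T\!\int\trn((v_t^*)^2)p_t^*\,dt$, which is finite. For
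$\zeta\in C_c^\infty(\R\times(0,T))$, apply \eqref{cont} to $\trn\zeta_t(X)$, use
the Cauchy--Schwarz inequality, and pass to the limit:
\[
\Big(\iint\partial_t\zeta\,d\mu_t\,dt\Big)^2\le I\iint(\partial_x\zeta)^2d\mu_t\,dt .
\]
By Riesz's representation theorem there is $u$ such that $(\mu,u)$ is a path and
$\iint u^2d\mu_t\,dt\le I$. Property \ref{upper}, Lemma \ref{lsc} and Fatou's lemma
in $t$ now give
\[
\inf\La\ \ge\ \E J_V(M_0)+\E J_W(M_T)
+\frac\beta4\int_0^T\Big(\int u_t^2d\mu_t+\E\Phi(M_t)\Big)dt\ \ge\ \La(\mu,u).
\]
The last step is Jensen's inequality, which applies by (F5). So $(\mu,u)$ is the
minimizer, and there is equality throughout. In particular
$\E\Phi(M_t)=\Phi(\mu_t)<\infty$ for almost every $t$. Since $\rho\mapsto\rho^3$ is
strictly convex, $M_t=\mu_t$ almost surely for these $t$, and $M=\mu$ by
continuity. The minimizer is unique, so the whole sequence converges to it in
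probability.

For the last claim take $\varphi_1=\varphi_2=0$, and write the density
\eqref{tilt} as $e^{-\mathsf H}$. Then $s^*_0(A)=-\E[\nabla_A\mathsf H\,|\,A]$ and
$\nabla_A\mathsf H=V'(A)/\theta+(A-B)/T$. By an integration by parts and (F2),
\[
\E|s_0^*(A)|^2\le\E|\nabla_A\mathsf H|^2=\E\Delta_A\mathsf H\le CN^2\,\E\hmu_A(V).
\]
So $\Phi^N(p_0^*)$ is bounded, and $\Phi(\mu_0)<\infty$ by Lemma \ref{lsc}. Time
$T$ is symmetric. \qed

\subsection{Proof of Theorem \ref{main}}

Let $(\mu,u)$ be the minimizer, and put $\mu_A=\mu_0$, $\mu_B=\mu_T$.

1) Let $U=\tr\varphi_1(A)+\tr\varphi_2(B)$ and
$\bar U=\mu_A(\varphi_1)+\mu_B(\varphi_2)$. Write $\E$ for the expectation under
\eqref{ising} and $\tilde\E$ for the expectation under its tilt \eqref{tilt}. By
Jensen's inequality and Theorem \ref{conv},
\[
\log\E e^U=-\log\tilde\E e^{-U}\le\tilde\E U=N\bar U+o(N).
\]
Thus $\mu^N_{Ising}(U/N\ge\bar U+\delta)\le e^{-N\delta+o(N)}$ for all $\delta>0$.
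Apply this to $\pm(\varphi,0)$ and $\pm(0,\varphi)$, for $\varphi$ in a countable
subset of $C_c^\infty$ which is dense for the uniform norm. The Borel--Cantelli
lemma gives almost sure convergence, however the different $N$ are coupled.

2) The supports are compact by Theorem \ref{var}.3), the entropies are finite
because $\La(\mu,u)$ is, and the densities are in $L^3$ by Theorem \ref{conv}.

3) Convexity, uniqueness, existence and regularity are Theorem \ref{var}.1),
Theorem \ref{conv} and Property \ref{reg}. The first equation of \eqref{euler} is
the constraint, and the second is \eqref{EL} for compactly supported $\zeta$. Both
hold pointwise on $\Omega$, where $\rho$ and $u=m/\rho$ are analytic.

4) Let $h\in C^1_b(\R)$. The function $t\mapsto\int hm_t\,dx$ is continuous on
$(0,T)$ by Property \ref{reg}. Take $\zeta_t(x)=\alpha(t)h(x)$ in \eqref{EL}, with
$\alpha\in C^1([0,T])$ arbitrary. This shows that the function has an integrable
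derivative, and that
\[
\theta\lim_{t\downarrow0}\int hm_t\,dx=D_V(\mu_A,h),\qquad
\theta\lim_{t\uparrow T}\int hm_t\,dx=-D_W(\mu_B,h).
\]
By 2) and (F6), $D_V(\mu_A,h)=\int(V'-\theta H\mu_A)h\,d\mu_A$, and similarly for
$W$. So the boundary values exist and equal $u_0=V'/\theta-H\mu_A$ and
$u_T=H\mu_B-W'/\theta$. They are square integrable by (F6), and these formulas are
the stated equations. \qed

\section{Appendix}

\subsection{Free Brownian bridge description and proof of Property \ref{reg}}\label{app1}

By Theorem \ref{conv} and Fubini's theorem, we can extract a subsequence and fix
deterministic matrices $(A,B)$ along it, such that $\hmu_{X_t}\to\mu_t$ for all
$t$, almost surely in $G$. Choose $L$ such that $(-L,L)$ contains the supports of
$\mu_0$ and $\mu_T$. Replace by $0$ the eigenvalues of $A$ and $B$ outside
$[-L,L]$. This perturbation has rank $o(N)$, so it changes none of the limits.

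Let $D=(B-A)/T$, whose norm is at most $L'=2L/T$. On the domain
$\{(t,w)\in\mathbb C^2:\Im w>L'|\Im t|\}$, the resolvent $(w-A-tD)^{-1}$ has norm
at most $(\Im w-L'|\Im t|)^{-1}$. By Montel's theorem, along a further subsequence,
\[
\trn(w-A-tD)^{-1}\to g(t,w),\qquad\trn D(w-A-tD)^{-1}\to k(t,w)
\]
locally uniformly, with $g,k$ holomorphic. For $t\in[0,T]$,
$g(t,w)=\int(w-y)^{-1}d\nu_t(y)$ for a probability measure $\nu_t$ on $[-L,L]$,
and
\begin{equation}\label{gk}
\partial_tg+\partial_wk=0,\qquad|\Im k|\le L'|\Im g|,
\end{equation}
because these relations hold for every $N$.

\smallskip
{\it The density.} For $0<t<T$ and $\Im z>0$, let
$\Gamma(t,z)=\int(z-x)^{-1}d\mu_t(x)$ and $\omega=z-c_t\Gamma$. By (F4),
$\Gamma=g(t,\omega)$. So $w=\omega$ solves
\begin{equation}\label{sub}
w+c_t\,g(t,w)=z,\qquad\Im w>0 .
\end{equation}
Taking imaginary parts, any solution of \eqref{sub} with $\Im z\ge0$ satisfies
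$c_t\int|w-y|^{-2}d\nu_t(y)\le1$, with equality only if $z$ is real. This has
three consequences.
\begin{itemize}
\item[(a)] For $\Im z>0$ the solution is unique. Indeed two distinct solutions
would satisfy $c_t\int(w_1-y)^{-1}(w_2-y)^{-1}d\nu_t(y)=1$, against the
Cauchy--Schwarz inequality.
\item[(b)] $|g(t,w)|\le c_t^{-1/2}$, and $w$ is within distance $c_t^{1/2}$ of both
$z$ and $[-L,L]$.
\item[(c)] $1+c_t\,\partial_wg(t,w)\ne0$, since $\Re(w-y)^{-2}<|w-y|^{-2}$.
\end{itemize}
Let $\Omega$ be the set of $(x,t)\in\R\times(0,T)$ for which \eqref{sub} has a
solution with $z=x$. It is bounded by (b). By (c), (a) and the implicit function
theorem, $\omega$ is analytic in $(t,z)$, and it extends holomorphically, with
$\Im\omega>0$, to a neighbourhood of each point of $\Omega$. In particular
$\Omega$ is open. If $(x,t)\notin\Omega$, then $\Im\omega(t',z)\to0$ as
$(t',z)\to(t,x)$. Otherwise (b) would provide a limit point of $\omega$ that solves
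\eqref{sub} at $(x,t)$.

Therefore $\Im\Gamma=(\Im z-\Im\omega)/c_t$ extends continuously to real $z$. By
Stieltjes inversion, $\mu_t$ has the density $\rho_t(x)=-\pi^{-1}\Im\Gamma(t,x)$.
This function is jointly continuous, positive exactly on $\Omega$, and analytic
there.

\smallskip
{\it The momentum.} Put $\Xi=k(t,\omega)+\frac12\dot c_t\Gamma^2$. Differentiating
$\Gamma=g(t,z-c_t\Gamma)$ and using \eqref{gk}, we find
\[
\partial_t\Gamma=\frac{\partial_tg-\dot c_t\Gamma\,\partial_wg}{1+c_t\partial_wg}
=-\partial_z\Xi .
\]
Moreover $|\Im\Xi|\le(L'+c_t^{-1/2})|\Im\Gamma|$, by \eqref{gk}, (b) and
$|\dot c_t|\le1$. Hence $-\pi^{-1}\Im\Xi$ extends continuously to real $z$. Its
boundary value $\tilde m$ is analytic on $\Omega$, satisfies
$|\tilde m|\le(L'+c_t^{-1/2})\rho$, and solves $\partial_t\rho+\partial_x\tilde m=0$
in the sense of distributions. The difference $m-\tilde m$ is integrable and does
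not depend on $x$, so it is zero. \qed

\subsection{Proof of Theorem \ref{var}.2)}\label{app2}

Let $(\mu,u)$ have finite energy, and let $q_t:(0,1)\to\R$ be the quantile
function of $\mu_t$. In what follows, space derivatives of monotone functions are
pointwise derivatives. For almost every $t$, differentiating $F_t(q_t(r))=r$ gives
$\partial_rq_t=1/\rho_t(q_t)$ almost everywhere. For $\chi\in C_c^\infty(0,1)$ and
$\bar\chi(r)=\int_0^r\chi$, we have
\[
\int_0^1q_t\chi\,dr=\int_\R\big(\bar\chi(1)1_{x>0}-\bar\chi(F_t(x))\big)dx,
\]
and the integrand vanishes outside a compact set independent of $t$. By \eqref{F},
the time derivative of this quantity is
$\int\chi(F_t)m_t\,dx=\int_0^1\chi\,u_t(q_t)\,dr$. Hence $\partial_tq=u\circ q$.
Since $q_0\in L^2$, the map $t\mapsto q_t$ belongs to $H^1([0,T],L^2(0,1))$.

Put $S_t(x)=q_t(\sigma([-2,x]))$ for $|x|<2$. Then $\La(\mu,u)=\Lambda(S)$, where
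\begin{align*}
\Lambda(S)={}&\iint\big(K_V(S_0(x),S_0(y))+K_W(S_T(x),S_T(y))\big)d\sigma(x)d\sigma(y)\\
&+\frac\beta4\int_0^T\!\!\int\Big((\partial_tS)^2
+\frac{\pi^2\sigma(x)^2}{3(\partial_xS)^2}\Big)d\sigma(x)\,dt .
\end{align*}
The same formula gives the energy of a smooth path.

First replace $S$ by $S+\e x$. This does not increase the logarithmic terms or the
last term, and it leaves $\partial_tS$ unchanged. As
$V(S_0+\e x)\le CV(S_0)$, and similarly for $W$, dominated convergence gives
$\limsup_{\e\to0}\Lambda(S+\e x)\le\Lambda(S)$.

Now fix $\e$. For every $R$ nondecreasing in $x$, the singular integrands of
$\Lambda(R+\e x)$ are bounded above by $-\frac\beta4\log(\e|x-y|)$ and $C\e^{-2}$.
Starting from $R=S$, we make three successive approximations.
\begin{enumerate}
\item Truncate $R$ at the levels $\pm n$, with $n$ large.
\item Set $R=\pm n$ where $\pm x>2-\delta$, with $\delta$ small. Then
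$\partial_tR\in L^2(dx\,dt)$.
\item Extend $R$ by $R_0$ for $t<0$ and by $R_T$ for $t>T$, and convolve it with a
nonnegative mollifier in $(x,t)$.
\end{enumerate}
Each operation preserves monotonicity in $x$. Let $R^j$ be the sequence that
approximates $R$ in one of these steps. We check three points.
\begin{itemize}
\item The functions $R^j_0$ and $R^j_T$ converge in $\sigma$-measure to $R_0$ and
$R_T$. In step 3 this uses the continuity of $t\mapsto R_t$ in $L^2_{loc}$. They
are dominated by $|S_0|$ and $|S_T|$ in step 1, and by $n$ afterwards.
\item The kinetic term does not increase in steps 1 and 2, and it converges in
step 3.
\item We have $\liminf_j\partial_xR^j\ge\partial_xR$ almost everywhere. In step 3
this holds because the distributional derivative of a monotone function dominates
its pointwise derivative.
\end{itemize}
By the upper bounds above and Fatou's lemma,
$\limsup_j\Lambda(R^j+\e x)\le\Lambda(R+\e x)$ in each step. The final map
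$\e x+R$ defines a smooth path, whose energy exceeds $\La(\mu,u)$ by as little as
we wish. \qed

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}
\bibitem{AGZ} G.~W.~Anderson, A.~Guionnet, O.~Zeitouni, {\it An Introduction to
Random Matrices}, Cambridge University Press (2010).
\bibitem{BLS} C.~Bertucci, P.-L.~Lions, P.~E.~Souganidis, Optimal control of the
Dyson equation, arXiv:2610.06460.
\bibitem{B} P.~Biane, On the free convolution with a semi-circular distribution,
{\it Indiana Univ. Math. J.} 46 (1997), 705--718.
\bibitem{CGP} Y.~Chen, T.~Georgiou, M.~Pavon, On the relation between optimal
transport and Schr\"odinger bridges: a stochastic control viewpoint,
arXiv:1412.4430.
\bibitem{GLR} I.~Gentil, C.~L\'eonard, L.~Ripani, About the analogy between optimal
transport and minimal entropy, {\it Ann. Fac. Sci. Toulouse Math.} 26 (2017),
569--600.
\bibitem{G} A.~Guionnet, First order asymptotics of matrix integrals; a rigorous
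approach towards the understanding of matrix models, {\it Comm. Math. Phys.} 244
(2004), 527--569. Numbering refers to the arXiv version of November 2002.
\bibitem{GH} A.~Guionnet, J.~Huang, Large deviations asymptotics of rectangular
spherical integral, arXiv:2106.07146.
\bibitem{GZ} A.~Guionnet, O.~Zeitouni, Large deviations asymptotics for spherical
integrals, {\it J. Funct. Anal.} 188 (2002), 461--515; addendum, 216 (2004),
230--241.
\bibitem{JP} D.~Jekel, J.~Pi, An elementary proof of the inequality
$\chi\le\chi^*$ for conditional free entropy, arXiv:2305.02574.
\bibitem{MM} A.~Maillard, J.-C.~Mourrat, Efficient computation of the asymptotics
of extensive-rank HCIZ integrals, arXiv:2609.07771.
\bibitem{Ma} A.~Matytsin, On the large-$N$ limit of the Itzykson--Zuber integral,
{\it Nuclear Phys. B} 411 (1994), 805--820.
\bibitem{Me} M.~L.~Mehta, A method of integration over matrix variables,
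{\it Comm. Math. Phys.} 79 (1981), 327--340.
\bibitem{P} L.~Pastur, On the spectrum of random matrices, {\it Theoret. and Math.
Phys.} 10 (1972), 67--74. See also L.~Pastur, M.~Shcherbina, {\it Eigenvalue
Distribution of Large Random Matrices}, AMS (2011), Chapter 2.
\bibitem{R} W.~Rudin, {\it Real and Complex Analysis}, third edition, McGraw-Hill
(1987).
\bibitem{Tr} F.~G.~Tricomi, {\it Integral Equations}, Interscience (1957).
\bibitem{V} D.~Voiculescu, The analogues of entropy and of Fisher's information
measure in free probability theory, II, {\it Invent. Math.} 118 (1994), 411--440.
\end{thebibliography}

\end{document}
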